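\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fein}{f_{\rm in}}
\newcommand{\rin}{\rho_{\rm in}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ii}{\mathrm{i}}

\title[A short proof of decay for kinetic equations in bounded domains]{A short proof of exponential decay for linear dissipative kinetic equations in bounded domains}
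\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhu's theorem that the time-relaxation and Fokker-Planck equations in a bounded domain, with conservative or absorbing walls, relax exponentially in $L^2$, uniformly in the diffusive scaling. It uses the energy inequality, two moment equations and Plancherel's theorem, with no auxiliary boundary value problem and no modified entropy. It also covers Lipschitz domains, measurable reflection coefficients, and absorption on part of the wall. As a complement, we recover the diffusion limit, with a rate for data having one spatial derivative.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Write $\dif\mu:=(2\pi)^{-d/2}e^{-|v|^2/2}\dif v$ and $\la f\ra:=\int_{\R^d}f\dif\mu$. The two collision operators in this note, of time-relaxation and of Fokker-Planck type, are
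\begin{align*}
\LL_1f:=\la f\ra-f,\qquad \LL_2f:=(\na_v-v)\cdot\na_vf.
\end{align*}
Particles move in a bounded, connected Lipschitz domain $\Om\subset\R^d$ with outward unit normal $n_x$, under a potential $\phi\in C^{0,1}(\Om)$. On $\Sigma:=\p\Om\times\R^d$, specular and diffuse reflection are given by
\begin{align*}
\RR f(x,v):=f(x,v-2(n_x\cdot v)\,n_x),\qquad
\DD f(x):=\sqrt{2\pi}\,\la f\,(n_x\cdot v)_+\ra,
\end{align*}
and $\Sigma_-$ is the part of $\Sigma$ where $n_x\cdot v<0$. Fix $i\in\{1,2\}$, $\ep\in(0,1]$, and measurable functions $\alpha,\beta:\p\Om\to[0,1]$ with $\alpha+\beta\le1$. The problem under study is
\begin{align}\label{rfp}
\left\{
\begin{aligned}
\ &\ep\p_tf_\ep+v\cdot\na_xf_\ep-\na_x\phi\cdot\na_vf_\ep=\ep^{-1}\LL_if_\ep &&\text{in }\R_+\times\Om\times\R^d,\\
\ &f_\ep|_{t=0}=\fein &&\text{in }\Om\times\R^d,\\
\ &f_\ep=\alpha\DD f_\ep+\beta\RR f_\ep &&\text{on }\R_+\times\Sigma_-.
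\end{aligned}
\right.
\end{align}
We put $\dif m:=e^{-\phi}\dif x\dif\mu$ and let $\|\cdot\|$ be the norm of $L^2(\Om\times\R^d,\dif m)$.

We keep the standing convention of \cite{Zhu} on weak solutions. They exist for all $L^2$ data and solve the equation in the sense of distributions. With or without a source term, they are taken to be continuous in time with values in $L^2$, and to have traces for which Green's formula and the energy identity hold. We do not revisit this theory, for which see \cite{Mischler,DHHM}.

Our purpose is to give a simple proof of the following result.

\begin{theorem}\label{longtime}
Let $f_\ep$ solve \eqref{rfp} with $\fein\in L^2(\Om\times\R^d,\dif m)$, and set $M_0:=\int\fein\dif m\big/\int\dif m$. If $\alpha+\beta=1$, then
\begin{align*}
\|f_\ep(t)-M_0\|\le Ce^{-\lambda t}\|\fein-M_0\|\quad\text{for all }t\ge0,
\end{align*}
where $C,\lambda>0$ depend only on $d,\Om,\|\phi\|_{C^{0,1}(\Om)}$. If $\alpha+\beta\le\delta<1$ on a nonempty relatively open set $\Gamma\subset\p\Om$, then
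\begin{align*}
\|f_\ep(t)\|\le C'e^{-\lambda't}\|\fein\|\quad\text{for all }t\ge0,
\end{align*}
where $C',\lambda'>0$ depend only on $d,\Om,\|\phi\|_{C^{0,1}(\Om)},\delta,\Gamma$.
\end{theorem}

Zhu's main theorem \cite[Theorem~1.1]{Zhu} is the case where $\Om$ is $C^{1,1}$, $\alpha+\beta$ is Lipschitz and $\Gamma=\p\Om$. There $C'$ and $\lambda'$ depend also on $\|\na(\alpha+\beta)\|_{L^\infty}$.

The companion result of \cite{Zhu} compares $f_\ep$, for small $\ep$, with the solution of
\begin{align}\label{limiteq}
\p_t\rho=\Delta_x\rho-\na_x\phi\cdot\na_x\rho\ \text{ in }\Om,\qquad
n_x\cdot\na_x\rho=0\ \text{ on }\p\Om,\qquad
\rho|_{t=0}=\rin.
\end{align}
We prove it too, by a separate argument and in the following form. Remark~\ref{compare} compares this with \cite[Theorem~1.2]{Zhu}.

\begin{theorem}\label{asympto}
Assume that $\Om$ is $C^{1,1}$ and $\alpha+\beta=1$. Let $f_\ep$ solve \eqref{rfp} with $\fein\in L^2(\Om\times\R^d,\dif m)$, and let $\rho$ solve \eqref{limiteq} with $\rin:=\la\fein\ra$. Then
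\begin{align}\label{limit}
\|f_\ep(t)-\rho(t)\|\le e^{-t/\ep^2}\|\fein-\rin\|+\omega(\ep)\quad\text{for all }t\ge0,
\end{align}
where $\omega(\ep)\to0$ as $\ep\to0$. If $N(\fein):=\|\fein\|+\|(1+|v|)\na_x\fein\|$ is finite and the trace of $\fein$ on $\Sigma$ is independent of $v$, one can take $\omega(\ep)=C\sqrt\ep\,N(\fein)$, with $C$ depending only on $d,\Om,\|\phi\|_{C^{0,1}(\Om)}$.
\end{theorem}

Collisions damp only $f_\ep-\la f_\ep\ra$, so the issue in Theorem~\ref{longtime} is to control the density $\la f_\ep\ra$. One approach is the modified entropy of \cite{DMS}. It was brought to Maxwell boundary conditions in \cite{BCMT}; see also \cite{CM}, and \cite{DFZ} for sharp rates under specular reflection. It solves an elliptic problem at each time. One then needs $H^2$ regularity up to the boundary, a bound on the time derivative of the elliptic solution, and control of the boundary terms that this solution creates. This is the route of \cite{Zhu}, where the elliptic problem has a Robin condition built from $\alpha+\beta$.

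A second approach, due to Albritton, Armstrong, Mourrat and Novack \cite{AAMN}, combines the energy inequality with a space-time Poincar\'e inequality. It is applied there to the Fokker-Planck equation with $\ep=1$ and zero influx. It was developed without boundaries in \cite{CLW,Brigati}, and for specular reflection at convex boundaries in \cite{EL}. The related method of \cite{DHHM} treats mass-conserving walls, for smooth domains and $C^2$ potentials. In \cite{AAMN,EL,DHHM} the density is controlled by solving a divergence equation with Dirichlet boundary conditions.

Our proof follows the second approach, and \cite{AAMN,DHHM} are the closest earlier works. We owe to \cite{AAMN} the plan of bounding the gradient of the density in $H^{-1}$ by velocity moments, fixing the free constant with a test function, and iterating in time. Three observations make this plan yield all of Theorem~\ref{longtime} quickly.
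\begin{itemize}
\item On time windows of length $\ep$, a single inequality on the fixed cylinder $(0,1)\times\Om$ gives a rate uniform in $\ep$, for both collision operators.
\item Apart from mass conservation, all we need from the wall is that $\DD$ and $\RR$ are contractions. No test function has to be adapted to $\alpha$ and $\beta$.
\item The inequality on the cylinder, which is due to Ne\v{c}as \cite{Necas}, follows from a one-line bound on a Fourier multiplier. We prove it in full, so neither elliptic regularity nor a right inverse of the divergence is needed.
\end{itemize}

Sections~\ref{pre} and~\ref{hypocoercive} contain the whole proof of Theorem~\ref{longtime}. Section~\ref{diffusionlimit} and Appendix~\ref{append} concern only Theorem~\ref{asympto}.

\section{Preliminaries}\label{pre}
\subsection{Notations}
Let $(\cdot,\cdot)$ be the inner product associated with $\|\cdot\|$, and let $(f,g)_\p:=\int_{\p\Om}\la fg\ra e^{-\phi}\dif\sigma_x$, where $\sigma_x$ is the surface measure. We set $f^\perp:=f-\la f\ra$ and
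\begin{align*}
Q:=(0,1)\times\Om,\qquad
\TT:=v\cdot\na_x-\na_x\phi\cdot\na_v,\qquad
\PP:=\p_t+\ep^{-1}\TT-\ep^{-2}\LL_i.
\end{align*}
Constants implicit in $\lesssim$ depend only on $d,\Om,\|\phi\|_{C^{0,1}(\Om)}$, and on $\delta,\Gamma$ in the absorbing case. In particular, the weight $e^{-\phi}$ can be inserted in or removed from any norm.

\subsection{Boundary estimates}
\begin{lemma}\label{boundary}
If $f=\alpha\DD f+\beta\RR f$ on $\Sigma_-$, then almost everywhere on $\p\Om$,
\begin{align*}
\la f^2\,n_x\cdot v\ra\ge\tfrac12\left(1-(\alpha+\beta)^2\right)\la f^2\,|n_x\cdot v|\ra\ge0.
\end{align*}
\end{lemma}

\begin{proof}
Put $I_\pm:=\la f^2(n_x\cdot v)_\pm\ra$. For any $f$, the Cauchy-Schwarz inequality and a reflection in $v$ give
\begin{align}\label{contract}
\la(\DD f)^2(n_x\cdot v)_-\ra\le I_+,\qquad \la(\RR f)^2(n_x\cdot v)_-\ra=I_+.
\end{align}
By the triangle inequality, $I_-\le(\alpha+\beta)^2I_+$. Hence $I_+-I_-\ge(1-(\alpha+\beta)^2)I_+$ and $I_+\ge\frac12(I_++I_-)$.
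\end{proof}

\subsection{Dissipation estimates}
\begin{lemma}\label{dissipation}
If $\PP g=F$, then
\begin{align}\label{energy}
\frac{\dif}{\dif t}\|g\|^2+\frac2{\ep^2}\|g^\perp\|^2+\frac1\ep\left(g^2,\,n_x\cdot v\right)_\p\le2(F,g).
\end{align}
If $g$ also satisfies the boundary condition in \eqref{rfp}, then $\|g(t)\|\le\|g(t_0)\|+\int_{t_0}^t\|F\|$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
Take the inner product of the equation with $2g$. Green's formula gives $2(\TT g,g)=(g^2,n_x\cdot v)_\p$. Moreover $(\LL_1g,g)=-\|g^\perp\|^2$, and $(\LL_2g,g)=-\|\na_vg\|^2\le-\|g^\perp\|^2$ by the Gaussian Poincar\'e inequality. This proves \eqref{energy}, and the last claim follows from Lemma~\ref{boundary}.
\end{proof}

\subsection{Poincar\'e estimates}
The next lemma is Ne\v{c}as' inequality. The kernel in its proof is that of Sobolev's integral representation over a cone. The Fourier transform was used in a similar spirit by Dur\'an \cite{Duran} to bound Bogovskii's operator.

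\begin{lemma}\label{poincare}
Let $u\in L^2(Q)$, and let $G\in H^{-1}(\R^{1+d})$ be a vector field such that $\na u=G$ in $Q$, the gradient being taken in all $1+d$ variables. Then there is $c\in\R$ such that
\begin{align*}
\|u-c\|_{L^2(Q)}\lesssim\|G\|_{H^{-1}(\R^{1+d})}.
\end{align*}
\end{lemma}

\begin{proof}
Each point of $\overline Q$ is the centre of an open ball $B$ for which there is a closed ball $Y$ with
\begin{align}\label{cone}
B-Y\subset Q,\qquad (B\cap Q)-rY\subset Q\quad\text{for }0<r\le1.
\end{align}
At an interior point, take $Y$ small and centred at the origin. At a boundary point, the Lipschitz domain $Q$ is locally the region above a Lipschitz graph in some direction $e$. Centre $Y$ at $-he$ with $h>0$ small, and take both radii to be a small multiple of $h$.

Choose $\eta\in C_c^\infty(\R^{1+d})$ supported in $Y$ with $\int\eta=1$, and put $\zeta(y):=y\,\eta(y)$. The dilates $\eta_r:=r^{-1-d}\eta(\cdot/r)$ and $\zeta_r:=r^{-1-d}\zeta(\cdot/r)$ satisfy $\p_r\eta_r=-\na\cdot\zeta_r$. So for $0<\theta<1$ we have $\eta_\theta-\eta=\na\cdot K_\theta$, where $K_\theta:=\int_\theta^1\zeta_r\dif r$. Since $\widehat\zeta$ decays rapidly,
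\begin{align}\label{symbol}
|\widehat{K_\theta}(\xi)|\le\int_0^1|\widehat\zeta(r\xi)|\dif r\lesssim\int_0^1\frac{\dif r}{(1+r|\xi|)^2}=\frac1{1+|\xi|}.
\end{align}
Extend $u$ by zero. By \eqref{cone}, the test function $K_\theta(z-\cdot)$ is compactly supported in $Q$ for $z\in B\cap Q$, and so is $\eta(z-\cdot)$ for $z\in B$. Therefore
\begin{align*}
\eta_\theta*u-\eta*u=\sum\nolimits_jK_{\theta,j}*G_j\ \text{ in }B\cap Q,\qquad
\na(\eta*u)=\eta*G\ \text{ in }B.
\end{align*}
In the first identity, use \eqref{symbol} and Plancherel's theorem, and let $\theta\to0$. This gives $\|u-\eta*u\|_{L^2(B\cap Q)}\lesssim\|G\|_{H^{-1}}$. The second identity gives $|\na(\eta*u)|\lesssim\|G\|_{H^{-1}}$ everywhere in $B$. If $c_B$ is the value of $\eta*u$ at the centre of $B$, we obtain
\begin{align*}
\|u-c_B\|_{L^2(B\cap Q)}\lesssim\|G\|_{H^{-1}}.
\end{align*}
Fix a finite cover of $\overline Q$ by such balls. Whenever $B\cap B'\cap Q\ne\emptyset$, the last bound implies $|c_B-c_{B'}|\lesssim\|G\|_{H^{-1}}$. As $Q$ is connected, any one of the $c_B$ can serve as $c$.
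\end{proof}

\section{Long-time asymptotics}\label{hypocoercive}
We show that the solution loses a fraction of order $\ep$ of its energy in each time window of length $\ep$.

\begin{proof}[Proof of Theorem~\ref{longtime}]
If $\alpha+\beta=1$, constants solve \eqref{rfp}, and mass is conserved because $\la f_\ep\,n_x\cdot v\ra=0$ on $\p\Om$. In this case we subtract $M_0$, so that $(f_\ep(t),1)=0$ for all $t$.

In both cases, fix $t_0\ge0$ and put $f(s):=f_\ep(t_0+\ep s)$ for $0\le s\le1$. Then
\begin{align}\label{scaled}
(\p_s+v\cdot\na_x)f=\na_x\phi\cdot\na_vf+\ep^{-1}\LL_if.
\end{align}
By Lemma~\ref{dissipation}, $\|f_\ep\|$ is nonincreasing and
\begin{align}\label{loss}
\frac2\ep\int_0^1\|f^\perp\|^2\dif s+\int_0^1\left(f^2,\,n_x\cdot v\right)_\p\dif s\le E:=\|f(0)\|^2-\|f(1)\|^2,
\end{align}
both terms on the left being nonnegative. We claim that
\begin{align}\label{claim}
\int_0^1\|f\|^2\dif s\lesssim E/\ep.
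\end{align}

\medskip\noindent\textit{Step 1. The solution is close to a constant.}\\
Let $J:=\la vf^\perp\ra$ and $\Theta:=\la v\otimes v\,f^\perp\ra$, so that $|J|^2+|\Theta|^2\lesssim\la|f^\perp|^2\ra$. Integrating \eqref{scaled} against $\dif\mu$ and $v\dif\mu$, we find that in $Q$,
\begin{align*}
\p_s\la f\ra&=-\na_x\cdot J+J\cdot\na_x\phi,\\
\na_x\la f\ra&=-\p_sJ-\na_x\cdot\Theta+\Theta\na_x\phi-\ep^{-1}J.
\end{align*}
Once $J$ and $\Theta$ are extended by zero outside $Q$, the right-hand sides form a vector field $G$ on $\R^{1+d}$. By \eqref{loss}, it satisfies $\|G\|_{H^{-1}}^2\lesssim\ep^{-2}\int_0^1\|f^\perp\|^2\dif s\le E/\ep$. Lemma~\ref{poincare} thus provides $c\in\R$ such that
\begin{align}\label{close}
\int_0^1\|f-c\|^2\dif s=\int_0^1\left(\|\la f\ra-c\|^2+\|f^\perp\|^2\right)\dif s\lesssim E/\ep.
\end{align}

\medskip\noindent\textit{Step 2. Removal of the constant.}\\
In the conservative case $f(s)$ is orthogonal to constants. Hence $\|f\|\le\|f-c\|$, and \eqref{claim} follows.

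In the absorbing case, fix a vector field $U\in C_c^\infty((0,1)\times\R^d;\R^d)$, depending only on $\Om$ and $\Gamma$, which vanishes for $x\in\p\Om\setminus\Gamma$ and satisfies $\int_0^1\int_\Gamma U\cdot n_x\dif\sigma_x\dif s=1$. A bump function near a point of $(0,1)\times\Gamma$, multiplied by a constant vector transversal to $\Gamma$, will do. The function $f-c$ also solves \eqref{scaled}. We integrate this equation against $v\cdot U\dif s\dif x\dif\mu$ and use $\la(v\cdot U)(n_x\cdot v)\ra=U\cdot n_x$ to get
\begin{align*}
c={}&\int_0^1\!\!\int_\Gamma\la f\,(v\cdot U)(n_x\cdot v)\ra\dif\sigma_x\dif s\\
&-\int_Q\Big(\big\la(f-c)\,(\p_s+v\cdot\na_x)(v\cdot U)\big\ra+U\cdot\left(\Theta\na_x\phi-\ep^{-1}J\right)\Big)\dif x\dif s.
\end{align*}
By the Cauchy-Schwarz inequality,
\begin{align*}
c^2\lesssim\int_0^1\!\!\int_\Gamma\la f^2\,|n_x\cdot v|\ra\dif\sigma_x\dif s+\int_0^1\left(\|f-c\|^2+\ep^{-2}\|f^\perp\|^2\right)\dif s.
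\end{align*}
Since $\alpha+\beta\le\delta$ on $\Gamma$, Lemma~\ref{boundary} and \eqref{loss} show that the first integral is $\lesssim E$. The second is $\lesssim E/\ep$ by \eqref{close} and \eqref{loss}. So $c^2\lesssim E/\ep$, and \eqref{claim} follows from \eqref{close}.

\medskip\noindent\textit{Step 3. Iteration.}\\
As $\|f\|$ is nonincreasing, \eqref{claim} gives $\kappa\ep\|f(1)\|^2\le E$ with $\kappa>0$ independent of $\ep$ and $t_0$. In other words,
\begin{align*}
(1+\kappa\ep)\|f_\ep(t_0+\ep)\|^2\le\|f_\ep(t_0)\|^2.
\end{align*}
Set $\lambda:=\frac12\log(1+\kappa)$. Since $\ep\le1$, we have $1+\kappa\ep\ge(1+\kappa)^\ep=e^{2\lambda\ep}$. Taking $t_0=0,\ep,2\ep,\dots$ we conclude that
\begin{align*}
\|f_\ep(t)\|\le e^{-\lambda\ep\lfloor t/\ep\rfloor}\|\fein\|\le e^{\lambda}e^{-\lambda t}\|\fein\|,
\end{align*}
which proves both assertions.
\end{proof}

\section{Diffusion asymptotics}\label{diffusionlimit}
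From now on $\Om$ is $C^{1,1}$ and $\beta=1-\alpha$. Let $S_\ep(t)$ be the solution operator of \eqref{rfp}, a contraction by Lemma~\ref{dissipation}. We treat $\rin$ and $\fein^\perp$ separately. For the first we use the classical first-order Hilbert expansion, as in \cite{BSS}.

\begin{proposition}\label{prepared}
If $\rho$ solves \eqref{limiteq} with $\rin\in H^1(\Om)$, then $\|S_\ep(t)\rin-\rho(t)\|\lesssim\sqrt\ep\,\|\na_x\rin\|$ for all $t\ge0$.
\end{proposition}

\begin{proof}
\textit{Step 1. The limiting equation.}\\
Let $\cA=-\Delta_x+\na_x\phi\cdot\na_x$ be the self-adjoint operator on $L^2(\Om,e^{-\phi}\dif x)$ associated with the form $\|\na_xu\|^2$ on $H^1(\Om)$. On a bounded $C^{1,1}$ domain, a weak solution of the homogeneous Neumann problem with $\Delta_xu\in L^2$ satisfies $\|u\|_{H^2}\lesssim\|\Delta_xu\|+\|u\|$; see \cite[\S2.4.2]{Grisvard}. Together with the Poincar\'e and trace inequalities, this shows that every $u$ in the domain of $\cA$ satisfies $n_x\cdot\na_xu=0$ on $\p\Om$ and
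\begin{align}\label{neumann}
\|D_x^2u\|+\|\na_xu\|_{L^2(\p\Om)}\lesssim\|\cA u\|.
\end{align}
Put $\varrho(t):=\rho(t+\ep^2)=e^{-(t+\ep^2)\cA}\rin$. For $y\ge0$ we have $1-e^{-y}\le\sqrt y$ and $(1+y)e^{-2y}\le1$, so the spectral theorem yields
\begin{align}\label{spectral}
\|\varrho-\rho\|+\ep\|\na_x\varrho\|\le2\ep\|\na_x\rin\|,\qquad
\int_0^\infty\left(\|\cA\varrho\|^2+\ep^2\|\na_x\p_t\varrho\|^2\right)\dif t\le\|\na_x\rin\|^2.
\end{align}

\medskip\noindent\textit{Step 2. The remainder.}\\
Set $w:=v\cdot\na_x\varrho$ and $g:=S_\ep(t)\rin-\varrho+\ep w$. Using $\LL_iw=-w$ and the equation for $\varrho$, we compute
\begin{align*}
\PP g=F:=(v\otimes v-{\rm I}):D_x^2\varrho+\ep\,v\cdot\na_x\p_t\varrho.
\end{align*}
As $\la F\ra=0$, we have $2(F,g)\le2\ep^{-2}\|g^\perp\|^2+\ep^2\|F\|^2$.

On $\p\Om$ the vector $\na_x\varrho$ is tangential, so $\RR w=w$ and $\la w\,(n_x\cdot v)_\pm\ra=0$. Thus $g=\alpha(\DD g+\ep w)+(1-\alpha)\RR g$ on $\Sigma_-$, and by convexity
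\begin{align*}
g^2\le\alpha(\DD g+\ep w)^2+(1-\alpha)(\RR g)^2\quad\text{on }\Sigma_-.
\end{align*}
Integrate this against $(n_x\cdot v)_-\dif\mu$. The term containing $w\,\DD g$ vanishes, and \eqref{contract} gives $\la g^2\,n_x\cdot v\ra\ge-\ep^2\la w^2(n_x\cdot v)_-\ra\ge-\ep^2|\na_x\varrho|^2$. Now \eqref{energy} and \eqref{neumann} imply
\begin{align*}
\frac{\dif}{\dif t}\|g\|^2\lesssim\ep^2\|F\|^2+\ep\|\na_x\varrho\|_{L^2(\p\Om)}^2
\lesssim\ep\left(\|\cA\varrho\|^2+\ep^2\|\na_x\p_t\varrho\|^2\right).
\end{align*}
By the first bound in \eqref{spectral}, $g(t)$ is within $2\ep\|\na_x\rin\|$ of $S_\ep(t)\rin-\rho(t)$, which vanishes at $t=0$. Integrating in time and using the second bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asympto}]
Suppose that $N(\fein)<\infty$ and that the trace of $\fein$ is independent of $v$. Then $\fein^\perp$ has zero trace, and $\|\na_x\rin\|+N(\fein^\perp)\lesssim N(\fein)$. Write $f_\ep=S_\ep(t)\rin+S_\ep(t)\fein^\perp$. Proposition~\ref{prepared} and Lemma~\ref{layer} below give \eqref{limit} with $\omega(\ep)=C\sqrt\ep\,N(\fein)$.

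For general data, apply this to $\tilde f\in C_c^\infty(\Om\times\R^d)$. The linear maps sending $\fein$ to $f_\ep(t)$, $\rho(t)$ and $\fein^\perp$ are contractions, so \eqref{limit} holds with
\begin{align*}
\omega(\ep):=\inf\nolimits_{\tilde f}\big(3\|\fein-\tilde f\|+C\sqrt\ep\,N(\tilde f)\big).
\end{align*}
This tends to zero with $\ep$, by density.
\end{proof}

\begin{remark}\label{compare}
The $L^\infty_t$ statements of \cite[Theorem~1.2]{Zhu} follow from \eqref{limit}, with no assumption on $D_x^2\fein$. Indeed, the first term on its right vanishes for data independent of $v$, tends to zero when $t/\ep^2\to\infty$, and is at most $\sqrt\ep\|\fein\|$ for $t\ge\ep^2|\log\sqrt\ep|$. Integration in time gives
\begin{align*}
\|f_\ep-\rho\|_{L^2([0,T]\times\Om\times\R^d,\,\dif t\dif m)}\le\sqrt T\,\omega(\ep)+\ep\|\fein-\rin\|.
\end{align*}
This yields the $L^2_t$ convergence and, for $T\ge\ep$, the bound of order $\sqrt{\ep T}$ stated there. A term of order $\ep$ also appears in the proof in \cite{Zhu}, and it cannot be dropped for all $T>0$. Otherwise, dividing by $\sqrt T$ and letting $T\to0$ and then $\ep\to0$ would force $\fein=\rin$.
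\end{remark}

\appendix
\section{Initial layer estimates}\label{append}
This appendix proves the estimate on microscopic data used in Section~\ref{diffusionlimit}. Most of it deals with the case $i=1$, where the force acts on data that are rough in $v$ and are not smoothed by collisions. There we use the Fourier method for velocity averages; see \cite{DL,Bouchut}.

\begin{lemma}\label{layer}
Suppose that $\la h\ra=0$, that $N(h)<\infty$, and that $h$ has zero trace on $\Sigma$. Then for all $t\ge0$,
\begin{align*}
\|S_\ep(t)h\|\le e^{-t/\ep^2}\|h\|+C\sqrt\ep\,N(h),
\end{align*}
where $C$ depends only on $d,\Om,\|\phi\|_{C^{0,1}(\Om)}$.
\end{lemma}

\begin{proof}
We use the time $s=t/\ep^2$. It suffices to treat $s\le\ep^{-1/2}$, since $\|S_\ep(t)h\|$ is nonincreasing and $e^{-1/\sqrt\ep}\le\sqrt\ep$. If $p(s)$ has zero trace for such $s$, Lemma~\ref{dissipation} applied to $S_\ep(t)h-p(t/\ep^2)$ gives
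\begin{align}\label{duhamel}
\|S_\ep(\ep^2s)h\|\le\|p(s)\|+\|h-p(0)\|+\int_0^s\|(\p_s+\ep\TT-\LL_i)p\|.
\end{align}
We choose $p$ so that $\|p(s)\|\le e^{-s}\|h\|$ and the last two terms are $\lesssim\sqrt\ep\,N(h)$.

\medskip\noindent\textit{Step 1. The Fokker-Planck case.}\\
Take $p(s):=e^{s\LL_2}h$. If $\la q\ra=0$, expansion in Hermite polynomials shows that $\|e^{s\LL_2}q\|\le e^{-s}\|q\|$ and
\begin{align*}
\||v|\,e^{s\LL_2}q\|\lesssim\|\na_ve^{s\LL_2}q\|\le\sup\nolimits_{k\ge1}\sqrt k\,e^{-ks}\|q\|\le s^{-1/2}e^{-s/2}\|q\|.
\end{align*}
Applying this to $h$ and $\na_xh$ gives $\int_0^\infty\|\ep\TT p\|\dif s\lesssim\ep N(h)$, as required.

\medskip\noindent\textit{Step 2. The time-relaxation case.}\\
Extend $h$ by zero, and extend $\phi$ to $\R^d$ with the same supremum norm and Lipschitz constant $\ell$. Let $p_0:=h$ where ${\rm dist}(x,\p\Om)>\sqrt\ep\,(|v|+\ell+1)$, and $p_0:=0$ elsewhere. Hardy's inequality $\|u/{\rm dist}(\cdot,\p\Om)\|\lesssim\|\na_xu\|$ for $u\in H_0^1(\Om)$ (see \cite[\S1.4.4]{Grisvard}), used for each $v$, gives
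\begin{align}\label{hardy}
\|h-p_0\|\lesssim\sqrt\ep\,N(h).
\end{align}
Let $p$ be a solution of
\begin{align*}
\p_sp+\ep\TT p+p=0\ \text{ in }\R_+\times\R^d\times\R^d,\qquad p(0)=p_0,
\end{align*}
obtained by mollifying $\phi$, solving along characteristics, and taking a weak limit. The Hamiltonian flow preserves the Gibbs measure, so $\|p(s)\|_{L^2(\R^{2d},\dif m)}\le e^{-s}\|h\|$. For $s\le\ep^{-1/2}$, a characteristic with initial velocity $v$ travels at most $\sqrt\ep\,(|v|+\ell)$, so $p(s)$ vanishes near $\Sigma$. Finally $(\p_s+\ep\TT-\LL_1)p=-\la p\ra$.

Put $q:=e^{s/2}p$ for $s>0$ and $q:=0$ for $s<0$. Then $\int_0^\infty\|\la p\ra\|\dif s\lesssim\|\la q\ra\|_{L^2(\R^{1+d})}$, and it remains to prove that
\begin{align}\label{average}
\|\la q\ra\|_{L^2(\R^{1+d})}\lesssim\sqrt\ep\,N(h).
\end{align}

\medskip\noindent\textit{Step 3. Velocity averaging.}\\
Both $q$ and $H:=q\na_x\phi$ have norm $\lesssim\|h\|$ in $L^2(\dif s\dif x\dif\mu)$. Take the Fourier transform $(s,x)\mapsto(\nu,\xi)$ of the equation for $q$, and add $b\hat q$ to both sides, with $b:=\ep^2|\xi|$. This gives
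\begin{align*}
z\hat q=\hat p_0+b\hat q+\ep\na_v\cdot\hat H,\qquad z:=\tfrac12+b+\ii(\nu+\ep v\cdot\xi),
\end{align*}
where $\hat p_0$ is the transform in $x$ alone. Dividing by $z$ and integrating by parts in $v$,
\begin{align}\label{three}
\la\hat q\ra=\Big\la\frac{\hat p_0}z\Big\ra+\Big\la\frac bz\,\hat q\Big\ra+\Big\la\Big(\frac{\ep v}z+\frac{\ii\ep^2\xi}{z^2}\Big)\cdot\hat H\Big\ra.
\end{align}
We have $|z|\ge\frac12$ and, for $\xi\ne0$,
\begin{align*}
\Big\la\frac{b^2}{|z|^2}\Big\ra\le\int_\R\frac{b^2\dif y}{b^2+(\nu+\ep|\xi|y)^2}=\frac{\pi b}{\ep|\xi|}=\pi\ep.
\end{align*}
So the last two terms of \eqref{three} are $\lesssim\sqrt\ep\,\la|\hat q|^2+|\hat H|^2\ra^{1/2}$ in modulus. The first term is the Fourier transform in $s$ of $\mathbf 1_{s>0}\,e^{-(1/2+b)s}\la e^{-\ii\ep sv\cdot\xi}\hat p_0\ra$. Because $\la\hat h\ra=0$, this function is bounded in modulus by
\begin{align*}
\mathbf 1_{s>0}\,e^{-s/2}\big\la|\hat p_0-\hat h|+\ep s\,|v\cdot\xi|\,|\hat h|\big\ra.
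\end{align*}
The extension of $h$ by zero is $H^1$ in $x$, as $h$ has zero trace. Plancherel's theorem and \eqref{hardy} therefore give \eqref{average}, and \eqref{duhamel} concludes the proof.
\end{proof}

\begin{thebibliography}{AAMN24}

\bibitem[AAMN24]{AAMN}
D.~Albritton, S.~Armstrong, J.-C. Mourrat, and M.~Novack.
Variational methods for the kinetic Fokker-Planck equation.
\emph{Anal. PDE}, 17(6):1953--2010, 2024.

\bibitem[BCMT23]{BCMT}
A.~Bernou, K.~Carrapatoso, S.~Mischler, and I.~Tristani.
Hypocoercivity for kinetic linear equations in bounded domains with general Maxwell boundary condition.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 40:287--338, 2023.

\bibitem[Bou02]{Bouchut}
F.~Bouchut.
Hypoelliptic regularity in kinetic equations.
\emph{J. Math. Pures Appl.}, 81:1135--1159, 2002.

\bibitem[Bri23]{Brigati}
G.~Brigati.
Time averages for kinetic Fokker-Planck equations.
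\emph{Kinet. Relat. Models}, 16:524--539, 2023.

\bibitem[BSS84]{BSS}
C.~Bardos, R.~Santos, and R.~Sentis.
Diffusion approximation and computation of the critical size.
\emph{Trans. Amer. Math. Soc.}, 284:617--649, 1984.

\bibitem[CLW23]{CLW}
Y.~Cao, J.~Lu, and L.~Wang.
On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics.
\emph{Arch. Ration. Mech. Anal.}, 247:Paper No.~90, 2023.

\bibitem[CM24]{CM}
K.~Carrapatoso and S.~Mischler.
The kinetic Fokker-Planck equation in a domain: ultracontractivity, hypocoercivity, and long-time asymptotic behavior.
\emph{Rend. Lincei Mat. Appl.}, 35(4):643--680, 2024.

\bibitem[DFZ26]{DFZ}
H.~Du, Q.~Feng, and L.~Zhu.
Sharp hypocoercive convergence estimates for underdamped Langevin dynamics with specular reflection.
arXiv:2608.17022, 2026.

\bibitem[DHHM22]{DHHM}
H.~Dietert, F.~H\'erau, H.~Hutridurga, and C.~Mouhot.
Quantitative geometric control in linear kinetic theory.
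arXiv:2209.09340, 2022.

\bibitem[DL89]{DL}
R.~J. DiPerna and P.-L. Lions.
Global weak solutions of Vlasov-Maxwell systems.
\emph{Comm. Pure Appl. Math.}, 42:729--757, 1989.

\bibitem[DMS15]{DMS}
J.~Dolbeault, C.~Mouhot, and C.~Schmeiser.
Hypocoercivity for linear kinetic equations conserving mass.
\emph{Trans. Amer. Math. Soc.}, 367:3807--3828, 2015.

\bibitem[Dur11]{Duran}
R.~G. Dur\'an.
An elementary proof of the continuity from $L_0^2(\Omega)$ to $H_0^1(\Omega)^n$ of Bogovskii's right inverse of the divergence.
arXiv:1103.3718, 2011.

\bibitem[EL24]{EL}
A.~Eberle and F.~L\"orler.
Space-time divergence lemmas and optimal non-reversible lifts of diffusions on Riemannian manifolds with boundary.
arXiv:2412.16710, 2024.

\bibitem[Gri85]{Grisvard}
P.~Grisvard.
\emph{Elliptic problems in nonsmooth domains}.
Pitman, Boston, 1985.

\bibitem[Mis10]{Mischler}
S.~Mischler.
Kinetic equations with Maxwell boundary conditions.
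\emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 43:719--760, 2010.

\bibitem[Nec66]{Necas}
J.~Ne\v{c}as.
Sur les normes \'equivalentes dans $W_p^{(k)}(\Omega)$ et sur la coercitivit\'e des formes formellement positives.
In \emph{\'Equations aux d\'eriv\'ees partielles}. Presses de l'Universit\'e de Montr\'eal, 1966.

\bibitem[Zhu24]{Zhu}
Y.~Zhu.
A note on asymptotics of linear dissipative kinetic equations in bounded domains.
\emph{Pure Appl. Anal.}, 6(4):977--994, 2024.

\end{thebibliography}

\end{document}
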